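\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Bounded Bergman projections for non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be comparable to $(1-|z|^2)^Ne^{s(z)}$, where $s$ is any subharmonic function in the unit disc. This covers every weight, radial or not, that is essentially constant on hyperbolic discs. It is shown that if $1<p<\infty$ and $A^p_\nu\ne\{0\}$, then the Bergman projection $P_\om$ induced by
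$$
\om(z)=\Big((1-|z|^2)\sup_{\|f\|_{A^p_\nu}\le1}|f(z)|^p\Big)^{1-\frac2p}\nu(z)
$$
maps $L^p_\nu$ boundedly onto $A^p_\nu$. This identifies the dual of $A^p_\nu$ and shows that $A^p_\nu$ is isomorphic to $\ell^p$. It is also shown that, for an arbitrary weight $\eta$, the boundedness of $P_\om:L^p_\nu\to L^p_\eta$ can be tested on reproducing kernels. The hypothesis on $\nu$ is sharp: if $p\ne2$ and $(1-|z|^2)^2|\Delta\log\nu|$ is allowed to be unbounded, however slowly it grows, there may be no bounded projection onto $A^p_\nu$ at all.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a weight we mean a locally integrable function $\om:\D\to[0,\infty)$ on the unit disc. We write $L^p_\om$ for the Lebesgue space of the measure $\om\,dA$, where $dA=dx\,dy/\pi$, and $A^p_\om$ for its subspace of analytic functions. When the point evaluations are locally uniformly bounded on $A^2_\om$, they are represented by kernels $B^\om_z\in A^2_\om$, and the orthogonal projection of $L^2_\om$ onto $A^2_\om$ is the Bergman projection
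$$
P_\om(f)(z)=\int_\D f(\zeta)\overline{B^\om_z(\zeta)}\om(\zeta)\,dA(\zeta),\quad z\in\D.
$$

This paper concerns the inequality
\begin{equation}\label{eq:twoweight}
\|P_\om(f)\|_{L^p_\eta}\le C\|f\|_{L^p_\nu},\quad f\in L^p_\nu,
\end{equation}
when none of the three weights is assumed to be radial. Much of the interest in \eqref{eq:twoweight} comes from the case $\eta=\nu$, which supplies the bounded projection needed to describe the dual and the structure of $A^p_\nu$. The basic question is therefore one of existence. Given $\nu$ and $1<p<\infty$, is there a weight $\om$ such that $P_\om$ projects $L^p_\nu$ boundedly onto $A^p_\nu$? Is there any bounded projection onto $A^p_\nu$?

The earlier answers known to us are of three kinds. First, Bekoll\'e and Bonami \cite{BB} described the weights $\nu$ for which a standard weight $\om=(1-|z|^2)^\alpha$ works; see \cite{Lu1,APR} for the resulting theory of $A^p_\nu$, and \cite{DHWW} for the recent extension to radial two-sided doubling $\om$. Second, much is known when all the weights are radial. Regular weights were treated by Pel\'aez and R\"atty\"a \cite{PR16} and, for the maximal projection and three weights, by Korhonen, Pel\'aez and R\"atty\"a \cite{KPR}. The radial weights $\om$ for which $P_\om$ is bounded on $L^p_\om$ are now known by \cite{PR21} and the work of Li and Wang \cite{LW}. Third, $\om=\nu^{2/p}$ works for certain rapidly decreasing weights, for which the Laplacian of $\log(1/\nu)$ is large and regular \cite{CP,AP,HWZ}. These results leave the question open even for the weights that satisfy
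\begin{equation}\label{eq:inv}
\nu(z)\asymp\nu(\zeta),\quad\left|\frac{z-\zeta}{1-\overline{\zeta}z}\right|<\frac12,
\end{equation}
the invariant weights of \cite{PR14}, which are the natural non-radial counterparts of the regular weights.

We say that $\nu$ belongs to the class $\LL$ if there are $N\ge1$, $C_\nu\ge1$ and a subharmonic function $s\not\equiv-\infty$ such that
$$
C_\nu^{-1}\nu(z)\le(1-|z|^2)^Ne^{s(z)}\le C_\nu\nu(z),\quad z\in\D.
$$
With $\Delta=\partial\db$ we have $\Delta\log\frac1{1-|z|^2}=(1-|z|^2)^{-2}$. Thus, up to a bounded factor, $\nu\in\LL$ is the one-sided curvature condition $(1-|z|^2)^2\Delta\log\nu\ge-N$. Averaging $\log\nu$ against a smooth M\"obius invariant bump shows that \eqref{eq:inv} implies $\nu\in\LL$. The class also contains $|g|^t$ for all analytic $g\not\equiv0$ and $t>0$, and the logarithmically subharmonic weights of \cite{HJS}. It is closed under sums and products. Set
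$$
\Lambda_\nu(z)=(1-|z|^2)\sup\{|f(z)|^p:\|f\|_{A^p_\nu}\le1\},\quad z\in\D.
$$
Our main result answers the question for the whole class $\LL$, with no doubling or Bekoll\'e--Bonami type hypothesis.

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $\nu\in\LL$ with $A^p_\nu\ne\{0\}$. Put $\nu_q=\Lambda_\nu^{1-q/p}\nu$ and $\om=\nu_2$. Then, for each $1<q<\infty$, $P_\om$ is a bounded projection of $L^q_{\nu_q}$ onto $A^q_{\nu_q}$, and its norm is bounded in terms of $p$, $q$, $N$ and $C_\nu$ only. In particular, $P_\om$ projects $L^p_\nu$ boundedly onto $A^p_\nu$.
\end{theorem}

For $\nu=(1-|z|^2)^\alpha$ this gives $\om\asymp(1-|z|^2)^{2(1+\alpha)/p-1}$. For $p=2$ it says that every $\om\in\LL$ with $A^2_\om\neq\{0\}$ induces a projection that is bounded on $L^q$, $1<q<\infty$, with the weight $((1-|z|^2)B^\om_z(z))^{1-q/2}\om(z)$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{th:main} the following assertions hold:
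\begin{itemize}
\item[(i)] the dual of $A^p_\nu$ under the $A^2_\om$-pairing is $A^{p'}_{\nu_{p'}}$, where $\nu_{p'}=(\om/\nu^{1/p})^{p'}$;
\item[(ii)] $A^p_\nu$ is isomorphic to $\ell^p$;
\item[(iii)] if $\eta\in\LL$, then $A^p_\eta=A^p_\nu$ if and only if $\Lambda_\eta\asymp\Lambda_\nu$.
\end{itemize}
\end{corollary}

Part (ii) is due to Lindenstrauss and Pe{\l}czy\'nski \cite{LP} when $\nu=1$.

Theorem~\ref{th:main} cannot be proved by estimating $|B^\om_z|$, because the maximal projection may be unbounded already for radial weights \cite[Theorem~9]{PR21}. The key tool is instead the maximal solution $\Phi$ of the Liouville equation
\begin{equation}\label{eq:L}
\Delta\Phi=\frac{\nu}{1-|z|^2}\,e^{\Phi},
\end{equation}
which turns out to satisfy $e^\Phi\asymp\Lambda_\nu$. It divides the disc into layers, on each of which $e^\Phi\nu\,dA$ is a Carleson measure. Between any two layers $P_\om$ acts as a vector-valued Cauchy integral, which is bounded for all $q$. For $q=2$ its norm also decays exponentially with the distance between the layers, and interpolation does the rest.

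Several ingredients are adapted from earlier work. Maximal solutions of curvature equations go back to Ahlfors \cite{Ah} and Heins \cite{He}, and were linked to the space $A^2_{1-|z|^2}$ by Kraus \cite{Kr}; see also \cite{Iv}. Lemma~\ref{le:u}(iii) is a version of Uchiyama's lemma \cite{Ni}, and Lemma~\ref{le:dbar} is a twisted $\db$-estimate of the type found in \cite{Be,OT}. The use of such estimates to obtain exponential decay follows \cite{Ch,De}.

The second main result characterizes \eqref{eq:twoweight} for this pair $\om,\nu$ and an arbitrary $\eta$. Equivalently, it describes the Carleson measures for $A^p_\nu$.

\begin{theorem}\label{th:two}
Let $p$, $\nu$ and $\om$ be as in Theorem~\ref{th:main}, and let $\mu$ be a positive Borel measure on $\D$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $P_\om:L^p_\nu\to L^p(\mu)$ is bounded;
\item[(ii)] the identity map $A^p_\nu\to L^p(\mu)$ is bounded;
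\item[(iii)] $\displaystyle M_p(\nu,\mu)=\sup_{a\in\D}\frac{\|B^\om_a\|_{L^p(\mu)}}{\|B^\om_a\|_{L^p_\nu}}<\infty$.
\end{itemize}
Both operator norms are comparable to $M_p(\nu,\mu)$.
\end{theorem}

The last result shows that the curvature bound defining $\LL$ cannot be replaced by any unbounded radial function.

\begin{theorem}\label{th:sharp}
Let $1<p<\infty$, $p\ne2$, and let $\gamma:[0,1)\to[1,\infty)$ increase to infinity. Then there is an integrable weight $\nu\in C^\infty(\D)$ such that
$$
1\le\nu(z)\le\gamma(|z|),\qquad(1-|z|^2)^2|\Delta\log\nu(z)|\le\gamma(|z|),\quad z\in\D,
$$
and there is no bounded projection of $L^p_\nu$ onto $A^p_\nu$.
\end{theorem}

The proof places inside $A^p_\nu$ finite-dimensional versions of Rosenthal's uncomplemented subspace of $\ell^2\oplus\ell^p$ \cite{Ro}. We note that our results produce one good inducing weight for each $\nu$; they do not describe all the triples for which \eqref{eq:twoweight} holds.

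We write $p'=p/(p-1)$, $\delta(z)=1-|z|^2$, $\vp_a(z)=(a-z)/(1-\overline az)$ and $D(a,r)=\{|\vp_a|<r\}$. The Green potential
$$
G[F](z)=\int_\D\log\frac1{|\vp_z(\zeta)|^2}F(\zeta)\,dA(\zeta)
$$
is continuous and satisfies $\Delta G[F]=-F$ whenever $F\ge0$ is locally bounded and $F\delta$ is integrable. Derivatives are taken in the sense of distributions. Integrals with no indicated domain or measure are over $\D$ with respect to $dA$. The symbols $\lesssim$ and $\asymp$ have their usual meaning, and in Sections~2 and~3 the constants depend only on $p,q,N,C_\nu$ unless otherwise stated.

\section{Proof of Theorem~\ref{th:main}}

We need two known facts. The first is Kato's inequality \cite{Ka}, which follows from the chain rule by mollifying $v$.

\begin{letterlemma}\label{le:kato}
Let $v\in L^1_{\rm loc}$ be real and locally bounded above in a disc, and let $\Delta v\ge F\in L^1_{\rm loc}$. If $H\ge0$ is a convex non-decreasing $C^1$-function on $\mathbb R$, then $\Delta H(v)\ge H'(v)F$. In particular, if $F\ge0$ where $v>0$, and $\limsup v\le0$ on the boundary, then $v\le0$ almost everywhere.
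\end{letterlemma}

\begin{letterlemma}\label{le:cauchy}
Let $1<q<\infty$, and let $\sigma_1,\sigma_2$ be weights such that $\int_{S(I)}\sigma_i\le K|I|$ for each arc $I$ and its Carleson square $S(I)$. Then
$$
F\mapsto\int_\D\frac{F(\zeta)}{1-\overline\zeta z}\,\sigma_1(\zeta)\,dA(\zeta)
$$
maps $L^q_{\sigma_1}$ into $L^q_{\sigma_2}$ with norm at most $C(q)K$. The same is true for Hilbert space valued $F$.
\end{letterlemma}

Indeed, by duality and the theorems of M.~Riesz and Carleson \cite{Du}, the operator maps $L^q_{\sigma_1}$ into the Hardy space $H^q$, which embeds in $L^q_{\sigma_2}$. The last assertion is the Marcinkiewicz--Zygmund theorem \cite[Section~5.5]{Gr}.

In this section and the next, $p$ and $\nu$ are as in Theorem~\ref{th:main}.

\subsection{The Liouville equation}

A subharmonic function $w\not\equiv-\infty$ is called a subsolution if $\Delta w\ge e^w\nu/\delta$.

\begin{lemma}\label{le:max}
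Equation \eqref{eq:L} has a solution $\Phi\in C^1(\D)$ that majorizes every subsolution. The function $V=\Delta\Phi=e^\Phi\nu/\delta$ satisfies $V\le C_0\delta^{-2}$, where $C_0=C_\nu^2(N+1)$.
\end{lemma}

\begin{proof}
For $0<R\le1$ put $w_R(z)=\log\big(C_\nu(N+1)R^2(R^2-|z|^2)^{-N-1}\big)$. Since $N\ge1$,
$$
\Delta w_R=C_\nu^{-1}(R^2-|z|^2)^{N-1}e^{w_R}\le C_\nu^{-1}\delta^{N-1}e^{w_R},\quad|z|<R.
$$
If $w$ is a subsolution in $D(0,r)$, then $\Delta(w+s)\ge C_\nu^{-1}\delta^{N-1}e^{w+s}$. Apply Lemma~\ref{le:kato} to $w+s-w_R$ with $R<r$, and let $R\to r$, to get
\begin{equation}\label{eq:ahlfors}
w+s\le w_r\quad\text{in }D(0,r).
\end{equation}
For $r=1$ this gives $e^w\nu/\delta\le C_0\delta^{-2}$. Since $s$ is locally integrable, \eqref{eq:ahlfors} and the sub-mean value property also bound $w$ from above on each compact set, uniformly in $w$ and in $r$ close to $1$.

Subsolutions in $\D$ exist: if $0\ne f\in A^p_\nu$, then $w=\log|f|^p-G[|f|^p\nu/\delta]$ satisfies $\Delta w\ge|f|^p\nu/\delta\ge e^w\nu/\delta$.

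Let $r_n\to1^-$, and let $c_n$ be an upper bound on $\{|z|\le r_n\}$ for all subsolutions in $\D$. Let $G_n$ be the Green operator of $D(0,r_n)$. Schauder's theorem, applied to $w\mapsto c_n-G_n[e^w\nu/\delta]$ on the continuous functions $w\le c_n$, gives a solution $\Phi_n$ of \eqref{eq:L} in $D(0,r_n)$ with boundary value $c_n$. By Lemma~\ref{le:kato} it majorizes there every subsolution in $\D$. Hence the $\Phi_n$ are bounded in $L^1_{\rm loc}$, and they are locally uniformly bounded above, as are their Laplacians. A subsequence converges locally in $C^1$, and its limit is the required $\Phi$.
\end{proof}

Put
$$
\rho=e^{-\Phi/p},\qquad\sigma=V\delta=e^\Phi\nu,\qquad Y^q=L^q_{\rho^q\sigma},\qquad X^q=A^q_{\rho^q\sigma},
$$
and denote the norm of $Y^q$ by $\|\cdot\|_q$. Thus $Y^p=L^p_\nu$ and $X^p=A^p_\nu$.

Since $V\le C_0\delta^{-2}$, the Green potential of $V\chi_{D(a,3/4)}$ is bounded uniformly in $a$. So $\Phi$ is within a constant of a harmonic function on $D(a,3/4)$, and there is a zero-free analytic function $h_a$ with
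\begin{equation}\label{eq:local}
\rho\asymp|h_a|\quad\text{on }D(a,3/4).
\end{equation}
Let $f$ be analytic and $u=|f\rho|^q$. By \eqref{eq:local}, each of the functions $U=u$, $U=V$ and $U=uV$ is comparable to a subharmonic function on $D(a,3/4)$. Therefore
\begin{equation}\label{eq:submean}
\sup_{D(a,1/2)}U\lesssim\frac1{\delta(a)^2}\int_{D(a,3/4)}U,\quad a\in\D.
\end{equation}

The maximality of $\Phi$ is used through the next lemma.

\begin{lemma}\label{le:u}
Let $1<q<\infty$, $\lambda=q/p$, $f\in X^q$ and $u=|f\rho|^q$. Then:
\begin{itemize}
\item[(i)] $u\le e\lambda\,G[uV]$;
\item[(ii)] $\delta(a)u(a)\lesssim\int u\sigma$ for all $a\in\D$;
\item[(iii)] if $\beta$ is continuous, $0\le\beta\le L$ and $\Delta\beta\ge W_1-W_2$, where $W_1,W_2\ge0$ are locally bounded, then
$$
\int uW_1\delta\le e^L\int u(W_2+\lambda V)\delta.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $f\ne0$. Let $\Gamma=G[uV]$, $t>0$ and $v=\log(tu)-\lambda t\Gamma$. Since $\Delta\log u\ge-\lambda V$ and $e^v\le tu$,
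$$
\Delta v\ge\lambda(tu-1)V\ge\lambda(e^v-1)V.
$$
Fix an integer $k\ge\max\{2,1/\lambda\}$. Let $H(x)=0$ for $x\le0$, and $H(x)=-\log(1-y^k)$ with $y=1-e^{-x}$ for $x>0$. For $x>0$ the derivative $H'(x)=k/(1+y^{-1}+\dots+y^{1-k})$ increases from $0$, so $H$ is convex and $C^1$. Moreover $H'(x)(e^x-1)=k(e^{H(x)}-1)$. Lemma~\ref{le:kato} gives $\Delta H(v)\ge(e^{H(v)}-1)V$, which says that $\Phi+H(v)$ is a subsolution. By Lemma~\ref{le:max}, $H(v)=0$, that is, $tu\le e^{\lambda t\Gamma}$. At a given point choose $t=1/(\lambda\Gamma)$.

(ii) Outside $D(a,1/2)$ we have $\log|\vp_a|^{-2}\lesssim\delta/\delta(a)$, while the integral of $\log|\vp_a|^{-2}$ over $D(a,1/2)$ is $\lesssim\delta(a)^2$. Hence \eqref{eq:submean} for $uV$ gives $\Gamma(a)\lesssim\delta(a)^{-1}\int uV\delta$.

(iii) Let $U=ue^\beta$. Lemma~\ref{le:kato} with $H=\exp$ gives $\Delta U\ge uW_1-e^Lu(W_2+\lambda V)$. By Green's formula and (i),
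$$
\int_{D(0,r)}(r^2-|z|^2)\big(uW_1-e^Lu(W_2+\lambda V)\big)
\le\int_0^{2\pi}U(re^{i\theta})\frac{d\theta}{2\pi}
\le e^{L+1}\lambda\int_0^{2\pi}\Gamma(re^{i\theta})\frac{d\theta}{2\pi}.
$$
The circular means of a Green potential tend to zero as $r\to1^-$, and the claim follows.
\end{proof}

\subsection{The $\db$-equation}

We regularize $V$ by setting
$$
V^*(z)=\int\frac{\delta(\zeta)^2}{|1-\overline\zeta z|^4}V(\zeta)\,dA(\zeta),\qquad m=V^*\delta.
$$
These functions are smooth and positive. By \eqref{eq:submean} and Lemma~\ref{le:max}, $V\lesssim V^*\le C_0\delta^{-2}$. The function
$$
b(z)=\int\Big(\log\frac1{|\vp_\zeta(z)|^2}-1+|\vp_\zeta(z)|^2\Big)V(\zeta)\,dA(\zeta)
$$
satisfies $\Delta b=V^*-V$ and
$$
0\le b\le C_0\int_0^1\frac{\log(1/x)-1+x}{(1-x)^2}\,dx=C_0.
$$
Let $\HH=L^2_{\rho^2m}$. Since $\sigma\lesssim m$, Lemma~\ref{le:u}(iii) with $\beta=b$ gives
\begin{equation}\label{eq:norms}
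\|w\|_2\lesssim\|w\|_\HH\quad(w\in\HH),\qquad\|f\|_\HH\lesssim\|f\|_2\quad(f\in X^2).
\end{equation}

\begin{lemma}\label{le:dbar}
There is a linear operator $S$, defined when the integral below is finite, such that $\db S(F)=F$ and
$$
\|S(F)\|_\HH^2\lesssim\int\frac{|F|^2\rho^2}{1+m}.
$$
\end{lemma}

\begin{proof}
The function $\kappa=\frac2p(\Phi+b)$ is smooth, $\Delta\kappa=\frac2pV^*$ and $e^{-\kappa}\asymp\rho^2$. For $\alpha\in C_c^\infty(\D)$ let $Z=e^\kappa\overline\alpha\,\db\alpha$. Direct differentiation gives
$$
\Delta(|\alpha|^2e^\kappa)=\big(|\alpha|^2\Delta\kappa+|\partial\alpha+\alpha\partial\kappa|^2-|\db\alpha|^2\big)e^\kappa+2\operatorname{Re}\partial Z.
$$
Multiply by $\delta$ and integrate by parts. Since $\Delta\delta=-1$ and $\partial\delta=-\overline z$,
$$
\int|\alpha|^2e^\kappa\Big(1+\frac2pm\Big)\le\int\delta|\db\alpha|^2e^\kappa+2\int|\alpha||\db\alpha|e^\kappa.
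$$
Now $\delta\le C_0/m$ and $2|\alpha||\db\alpha|\le\frac mp|\alpha|^2+\frac pm|\db\alpha|^2$. Hence
$$
\int|\alpha|^2e^\kappa(1+m)\lesssim\int\frac{|\db\alpha|^2e^\kappa}m.
$$
By the Cauchy--Schwarz inequality, $\db\alpha\mapsto-\int F\alpha$ is then a bounded functional on a subspace of $L^2_{e^\kappa/m}$. Representing it as $\int v\,\db\alpha$, we obtain a solution of $\db v=F$ with the stated bound. Let $S(F)$ be the solution of least norm in $\HH$.
\end{proof}

\subsection{Layers and exponential decay}

Define
$$
\psi(z)=\int\frac{\delta(\zeta)^2}{|1-\overline\zeta z|^2}V(\zeta)\,dA(\zeta),\qquad\Psi=\psi+\delta\,\overline z\,\db\psi.
$$
From $V\le C_0\delta^{-2}$ we get $0\le\psi\lesssim\log(e/\delta)$ and $|\db\psi(z)|\le C_0\int|1-\overline\zeta z|^{-3}dA(\zeta)\lesssim1/\delta(z)$. Further, $\db\Psi=\delta(2\db\psi+\overline z\,\db^2\psi)$, and both $|\db\psi|$ and $|\db^2\psi|$ are at most $2V^*$. Thus
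\begin{equation}\label{eq:Psi}
|\Psi-\psi|\lesssim1,\qquad|\db\Psi|\le6m.
\end{equation}
By Lemma~\ref{le:dbar}, the operator $Tw=S(w\,\db\Psi)$ is bounded on $\HH$, with $\|T\|\lesssim1$ and $\db(Tw)=w\,\db\Psi$.

The layers are the sets
$$
E_j=\{z\in\D:j\le|z|\psi(z)<j+1\},\quad j=0,1,2,\dots
$$
They partition $\D$, and $|\psi-j|\lesssim1$ on $E_j$. The identity
$$
\frac{\partial}{\partial r}\frac r{|1-rc|^2}=\frac{1-r^2|c|^2}{|1-rc|^4}
$$
shows that $\frac{\partial}{\partial r}\big(r\psi(re^{i\theta})\big)\ge m(re^{i\theta})$. Hence $\int_0^1(\chi_{E_j}m)(re^{i\theta})\,dr\le1$ for every $\theta$, and so
\begin{equation}\label{eq:carleson}
\int_{S(I)\cap E_j}\sigma\lesssim\int_{S(I)\cap E_j}m\lesssim|I|,\qquad\int_{E_j}m\le2.
\end{equation}

For the moment let $\om$ be any weight with $\om\asymp\rho^2\sigma$, and allow the constants to depend on this comparison. Then $A^2_\om=X^2$. By Lemma~\ref{le:u}(ii), the kernels $B_z=B^\om_z$ exist and
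\begin{equation}\label{eq:diag}
\delta(z)\rho(z)^2B_z(z)\lesssim1,\quad z\in\D.
\end{equation}

\begin{lemma}\label{le:decay}
There is $\e\gtrsim1$ such that $\|\chi_{E_j}P_\om\chi_{E_k}\|_{Y^2\to Y^2}\lesssim e^{-\e|j-k|}$ for all $j,k$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_\om$. It suffices to prove
\begin{equation}\label{eq:agmon}
\|e^{t\psi}P_\om(f)\|\le3\|e^{t\psi}f\|,\quad-\e\le t\le\e,
\end{equation}
for compactly supported $f\in L^2_\om$. If we integrate only over $|\zeta|<r$ in the definition of $\psi$, then $\psi$ and $\Psi$ become bounded, and \eqref{eq:Psi} persists with the same constants. By Fatou's lemma it is enough to prove \eqref{eq:agmon} for these truncations, and we use the corresponding operator $T$.

Let $g=P_\om(f)$ and $W=e^{t\Psi}g$. Then $W\in\HH$ and $\db W=tW\db\Psi$, so $(I-tT)W$ is analytic. By \eqref{eq:norms},
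$$
\|W\|_\HH\lesssim\|(I-tT)W\|+|t|\|W\|_\HH\lesssim\|W\|+|t|\|W\|_\HH.
$$
Thus $\|W\|_\HH\lesssim\|W\|$ if $\e$ is small. Put $W_1=(I+tT)^{-1}(I-tT)W$. Since $(I+tT)W_1$ is analytic, $\db W_1=-tW_1\db\Psi$. Hence $g_1=e^{t\Psi}W_1$ is analytic and belongs to $A^2_\om$. Moreover $\|W_1-W\|\lesssim|t|\|W\|$, and $e^{\pm t(\Psi-\psi)}=1+O(|t|)$. Therefore, for $\e$ small,
$$
\|e^{-t\psi}g_1-e^{t\psi}g\|=\|e^{t(\Psi-\psi)}W_1-e^{t(\psi-\Psi)}W\|\le\tfrac12\|e^{t\psi}g\|.
$$
Since $\langle g,g_1\rangle=\langle f,g_1\rangle$, it follows that
$$
\tfrac12\|e^{t\psi}g\|^2\le|\langle e^{t\psi}g,e^{-t\psi}g_1\rangle|=|\langle e^{t\psi}f,e^{-t\psi}g_1\rangle|\le\tfrac32\|e^{t\psi}f\|\|e^{t\psi}g\|.\qedhere
$$
\end{proof}

\subsection{Boundedness of the projection}

\begin{proposition}\label{pr:main}
Let $\om\asymp\rho^2\sigma$ and $1<q<\infty$. Then $P_\om$ is a projection of $Y^q$ onto $X^q$ of norm $\lesssim1$, and
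\begin{equation}\label{eq:kernel}
\|B_a\|_q\lesssim\frac1{\rho(a)\delta(a)^{1/q'}},\qquad B_a(a)\asymp\frac1{\rho(a)^2\delta(a)},\quad a\in\D.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Boundedness.} Multiplication by $z$ is a contraction $M$ on $A^2_\om$, and $M^*B_z=\overline zB_z$. Put $\mathbf b(z)=\rho(z)(I-MM^*)^{1/2}B_z\in A^2_\om$. Then
$$
\langle\mathbf b(\zeta),\mathbf b(z)\rangle=\rho(z)\rho(\zeta)(1-\overline\zeta z)B_\zeta(z),
$$
and $\|\mathbf b(z)\|\lesssim1$ by \eqref{eq:diag}. For bounded $f$ with compact support,
$$
\rho(z)P_\om(f)(z)=\left\langle\int\frac{f(\zeta)\rho(\zeta)\mathbf b(\zeta)}{1-\overline\zeta z}\,\frac{\om(\zeta)}{\rho(\zeta)^2}\,dA(\zeta),\ \mathbf b(z)\right\rangle.
$$
Since $\om/\rho^2\asymp\sigma$, Lemma~\ref{le:cauchy} and \eqref{eq:carleson} show that $\|\chi_{E_j}P_\om\chi_{E_k}\|_{Y^q\to Y^q}\lesssim1$ for every $1<q<\infty$. Multiplication by $\rho$ identifies all the spaces $Y^q$ with the spaces $L^q_\sigma$. We may thus interpolate with Lemma~\ref{le:decay} by the Riesz--Thorin theorem, and find $\e_q\gtrsim1$ such that
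$$
\|\chi_{E_j}P_\om\chi_{E_k}\|_{Y^q\to Y^q}\lesssim e^{-\e_q|j-k|}.
$$
Young's inequality for sequences gives
$$
\|P_\om(f)\|_q^q\lesssim\sum_j\Big(\sum_ke^{-\e_q|j-k|}\|\chi_{E_k}f\|_q\Big)^q\lesssim\|f\|_q^q.
$$
By Lemma~\ref{le:u}(ii) it follows that $|\int f\overline{B_a}\om|\lesssim\rho(a)^{-1}\delta(a)^{-1/q}\|f\|_q$. By duality, and with $q$ and $q'$ interchanged, this is the first estimate in \eqref{eq:kernel}. Consequently the integral defining $P_\om(f)$ converges for all $f\in Y^q$, and $P_\om:Y^q\to X^q$ is bounded.

\emph{The reproducing formula.} Let $f\in X^q$ and $u=|f\rho|^q$. Lemma~\ref{le:u}(ii), applied to $f(\zeta)(1-\overline a\zeta)^{-2/q}$, gives
$$
u(a)\lesssim\int\frac{\delta(a)}{|1-\overline a\zeta|^2}(u\sigma)(\zeta)\,dA(\zeta)\le\operatorname{Re}F(a),\quad F(a)=\int\frac{1+a\overline\zeta}{1-a\overline\zeta}(u\sigma)(\zeta)\,dA(\zeta).
$$
The functions $f_n=f(1+F/n)^{-1/q}$ tend to $f$ in $X^q$ by dominated convergence, and each $f_n\rho$ is bounded. So in proving $P_\om(f)=f$ we may assume that $f\rho$ is bounded.

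For $0<t<1$ let $W_t=e^{-t\Psi}f$. By \eqref{eq:Psi} and \eqref{eq:carleson}, with constants depending on $f$,
$$
\|W_t\|_\HH^2\lesssim\sum_je^{-2tj}\lesssim\frac1t.
$$
Hence $tTW_t\to0$ in $\HH$ as $t\to0^+$. The function $g_t=W_t+tTW_t$ is analytic and lies in $X^2$, so
$$
g_t(z)=P_\om(W_t)(z)+P_\om(tTW_t)(z).
$$
Since $W_t\to f$ in $Y^q$, the right side tends to $P_\om(f)(z)$. Since $g_t\to f$ in $L^2_{\rm loc}$, the left side tends to $f(z)$.

\emph{The lower bound in \eqref{eq:kernel}.} We need $g\in X^2$ with $\|g\|_2\lesssim1$ and $\delta(a)|g(a)\rho(a)|^2\gtrsim1$. The weight $(\nu\circ\vp_a)|\vp_a'|^2$ belongs to $\LL$ with the same $N$ and $C_\nu$, and its maximal solution is $\Phi\circ\vp_a-\log|\vp_a'|$. The map $g\mapsto(g\circ\vp_a)(\vp_a')^{1/2-1/p}$ is an isometry between the corresponding spaces $X^2$, and it reduces the problem to $a=0$. Fix $\xi\in C_c^\infty(D(0,1/2))$ equal to $1$ near the origin, and let $h_0$ be as in \eqref{eq:local}. Then
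$$
g=\frac\xi{h_0}-z\,S\Big(\frac{\db\xi}{zh_0}\Big)
$$
is analytic, $g(0)=1/h_0(0)$, and $\|g\|_2\lesssim1$ by Lemma~\ref{le:dbar} and \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{pr:main} first with $\om=\rho^2\sigma$. By \eqref{eq:kernel},
\begin{equation}\label{eq:extremal}
\delta(a)\frac{B_a(a)^p}{\|B_a\|_p^p}\gtrsim e^{\Phi(a)},\quad a\in\D.
\end{equation}
Together with Lemma~\ref{le:u}(ii) for $q=p$, this gives
\begin{equation}\label{eq:Lambda}
\Lambda_\nu\asymp e^\Phi.
\end{equation}
Hence $\nu_q\asymp\rho^q\sigma$ for all $q$. A second application of Proposition~\ref{pr:main}, now with $\om=\nu_2$, proves the theorem. It also shows that \eqref{eq:extremal} holds for this $\om$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The dual of $L^p_\nu$ under the $L^2_\om$-pairing is $L^{p'}_{\nu_{p'}}$. The projection $P_\om$ is symmetric for this pairing and bounded on both spaces, so its two ranges are dual to each other.

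(ii) We follow \cite{LP}. The unit ball of $A^p_\nu$ is locally equicontinuous. Hence $\D$ has a countable partition so fine that the associated conditional expectation $\mathbb E$ in $L^p_\nu$ satisfies $\|P_\om\|\|\mathbb Ef-f\|\le\frac12\|f\|$ for $f\in A^p_\nu$. Then $P_\om\mathbb E$ is invertible on $A^p_\nu$, and so $A^p_\nu$ is isomorphic to a complemented subspace of the range of $\mathbb E$, which is $\ell^p$. As $A^p_\nu$ is invariant under multiplication by $z$, it is infinite-dimensional. By \cite{Pe} it is isomorphic to $\ell^p$.

(iii) Necessity follows from the closed graph theorem. Conversely, if $\Lambda_\eta\asymp\Lambda_\nu$, then by \eqref{eq:Lambda} the difference $\Phi_\eta-\Phi$ of the two maximal solutions is bounded, and its Laplacian is $e^{\Phi_\eta}\eta/\delta-V$. Lemma~\ref{le:u}(iii) gives $\int|f|^p\eta\lesssim\int|f|^p\nu$, and the roles of $\nu$ and $\eta$ can be exchanged.
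\end{proof}

\section{Proof of Theorem~\ref{th:two}}

By Theorem~\ref{th:main}, (i) and (ii) are equivalent with comparable norms, and (ii) clearly implies (iii). It remains to show that $M_p(\nu,\mu)\le1$ implies $\int|f|^pd\mu\lesssim\|f\|_{A^p_\nu}^p$. By monotone convergence we may assume that $\mu\ne0$ has compact support. The plan is to replace $\mu$ by a weight $\eta\in\LL$ and to compare the maximal solutions for $\nu$ and $\nu+\eta$.

Let $d\tau=e^\Phi d\mu$. For $f\in A^p_\nu$ put $u=|f\rho|^p$ and $u^\sharp(\zeta)=\sup_{D(\zeta,1/2)}u$. Thus $\int|f|^pd\mu=\int u\,d\tau$ and $\int|f|^p\nu=\int u\sigma$. By \eqref{eq:local} and the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
u(z)\lesssim u(z')+\e^pu^\sharp(\zeta),\quad z,z'\in D(\zeta,\e),\quad0<\e<\tfrac14.
\end{equation}
Let $f_a=B^\om_a/\|B^\om_a\|_p$. For this function, $u(a)\gtrsim1/\delta(a)$ by \eqref{eq:extremal}, and $u^\sharp(a)\lesssim1/\delta(a)$ by Lemma~\ref{le:u}(ii). So \eqref{eq:schwarz} gives $u\gtrsim1/\delta(a)$ on $D(a,\e_0)$ for some $\e_0\gtrsim1$. Since $\int u\,d\tau\le1$, a covering argument yields
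\begin{equation}\label{eq:boxes}
\tau(D(a,1/2))\lesssim\delta(a),\quad a\in\D.
\end{equation}

Define the bounded functions
$$
\tau^*(z)=\int_\D|\vp_\zeta'(z)|^2\frac{d\tau(\zeta)}{\delta(\zeta)},\qquad\tau_\e(z)=\frac1{\e^2}\int_{D(z,\e)}|\vp_\zeta'(z)|^2\frac{d\tau(\zeta)}{\delta(\zeta)}.
$$
For every $f\in A^p_\nu$, \eqref{eq:submean} and Fubini's theorem give
\begin{equation}\label{eq:forward}
\int u\,d\tau\le\int u^\sharp d\tau\lesssim\int u\tau^*\delta,
\end{equation}
and the last integral is finite by Lemma~\ref{le:u}(i). We claim that, conversely,
\begin{equation}\label{eq:reverse}
\int u\tau^*\delta\lesssim\int u\,d\tau+\int u\sigma.
\end{equation}
The proof is an absorption argument in the spirit of \cite{Lu2}. Let $g_\e(x)=\log(1/x)$ for $x\ge\e^2$, and $g_\e(x)=\log\e^{-2}+1-x\e^{-2}$ for $x<\e^2$. The function
$$
\beta(z)=\int_\D\big(g_\e(|\vp_\zeta(z)|^2)-1+|\vp_\zeta(z)|^2\big)\frac{d\tau(\zeta)}{\delta(\zeta)}
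$$
is continuous and $\Delta\beta=\tau^*-\tau_\e$. The integrand is non-negative and $\lesssim\log(1/\e)(1-|\vp_\zeta(z)|^2)^2$. Since $\int(1-|\vp_z|^2)^2\delta^{-2}=1$, \eqref{eq:boxes} gives $0\le\beta\le C_1\log(1/\e)$, where $C_1\asymp1$ does not depend on $\e$. Apply Lemma~\ref{le:u}(iii) to $\beta/C_1$, and then use \eqref{eq:schwarz} and \eqref{eq:forward}, to obtain
\begin{align*}
\int u\tau^*\delta&\lesssim\frac1\e\Big(\int u\tau_\e\delta+\int u\sigma\Big)
\lesssim\frac1\e\Big(\int\sup_{D(\zeta,\e)}u\ d\tau(\zeta)+\int u\sigma\Big)\\
&\lesssim\frac1\e\Big(\int u\,d\tau+\int u\sigma\Big)+\e^{p-1}\int u\tau^*\delta.
\end{align*}
Fixing $\e$ small proves \eqref{eq:reverse}.

Now let $\eta=e^{-\Phi}\tau^*\delta$. Both $\log\tau^*$ and $-\Phi-C_0\log\delta$ are subharmonic. Since sums of logarithmically subharmonic functions are logarithmically subharmonic, $\nu+\eta\in\LL$, with $N$ replaced by $\max\{N,C_0+1\}$ and the same $C_\nu$. By \eqref{eq:reverse}, $\|f_a\|_{A^p_{\nu+\eta}}\lesssim1$ for all $a$. Hence \eqref{eq:extremal} gives
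$$
e^\Phi\lesssim\Lambda_{\nu+\eta}\le\Lambda_\nu\lesssim e^\Phi.
$$
Let $\Phi_1$ be the maximal solution for $\nu+\eta$. By \eqref{eq:Lambda} for this weight, $|\Phi_1-\Phi|\le C_2$ with $C_2\lesssim1$. Consequently
$$
\Delta(\Phi_1-\Phi)\ge e^{\Phi_1}\eta/\delta-V\ge e^{-C_2}\tau^*-V.
$$
Lemma~\ref{le:u}(iii) yields $\int u\tau^*\delta\lesssim\int u\sigma$ for all $f\in A^p_\nu$. In view of \eqref{eq:forward}, this completes the proof.\qed

\section{Proof of Theorem~\ref{th:sharp}}

Let $\PP_m$ denote the space of polynomials of degree less than $m$. We first solve a finite-dimensional version of the problem.

\begin{lemma}\label{le:finite}
Let $1<p<\infty$, $p\ne2$, and $K>0$. There are $m\in\mathbb N$ and a finitely supported measure $\mu$ on $\mathbb C$, with at least $m$ atoms, such that every projection of $L^p(\mu)$ onto $\PP_m$ has norm greater than $K$.
\end{lemma}

\begin{proof}
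Give each point $x$ of $\Omega=\{-1,1\}^n$ the mass $2^{-n}$. Let $\mathcal I$ be the set of words $I=(i_1,\dots,i_{k-1})$ in the letters $\pm1$, where $k=k(I)\in\{1,\dots,n\}$, and give $I$ the mass $2^{1-k}$. Let $Y=L^p(\Omega\sqcup\mathcal I)$, with the bilinear integral pairing $(\cdot,\cdot)$. The Haar function $h_I(x)$ equals $x_{k(I)}$ if $x$ begins with $I$, and $0$ otherwise. Put $\lambda=n^{(1/2-1/p)/2}$, and let $X\subset Y$ consist of the functions equal to $c+\sum_Ic_Ih_I$ on $\Omega$ and to $\lambda c_I$ at each $I\in\mathcal I$.

Let $r_k$ equal $x_k$ on $\Omega$ and $0$ on $\mathcal I$, and let $e_k$ be the characteristic function of $\{I:k(I)=k\}$. Then $r_k+\lambda e_k\in X$, and $(y,r_k)=\lambda^{-1}(y,e_k)$ for $y\in X$. If $Q$ is a projection of $Y$ onto $X$, it follows that
$$
n=\sum_{k=1}^n\big(Q(r_k+\lambda e_k),r_k\big)=\lambda^{-1}\Sigma_1+\lambda\Sigma_2,
$$
where $\Sigma_1=\sum_k(Qr_k,e_k)$ and $\Sigma_2=\sum_k(Qe_k,r_k)$. Clearly $|\Sigma_1|,|\Sigma_2|\le n\|Q\|$. Also, $\Sigma_1$ is the average of $(Q\sum\epsilon_kr_k,\sum\epsilon_ke_k)$ over all signs $\epsilon_k$, and similarly for $\Sigma_2$. Khintchine's inequality therefore gives
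$$
|\Sigma_1|\lesssim n^{\frac12+\frac1{p'}}\|Q\|,\qquad|\Sigma_2|\lesssim n^{\frac12+\frac1p}\|Q\|.
$$
Using the first of these when $p<2$, and the second when $p>2$, we find $\|Q\|\gtrsim n^{|1/2-1/p|/2}$. Fix $n$ so large that $\|Q\|>K$ for all such $Q$.

We now approximate $X$ by polynomials. For $0<\theta<1/3$ the points
$$
z_x=\sum_{j=1}^nx_j\theta^j,\qquad z_I=\sum_{j<k(I)}i_j\theta^j
$$
are distinct. The function $g_I(z)=\theta^{k(I)}/(z-z_I)$ satisfies $g_I(z_x)\to h_I(x)$ as $\theta\to0$. Let $m=2^n$ and $\Pi(z)=\prod_I(z-z_I)$, which has degree $m-1$. Then $\PP_m$ consists of the functions $f=\Pi\cdot(c+\sum_Ic_Ig_I)$, and
$$
\frac{f(z_x)}{\Pi(z_x)}=c+\sum_Ic_Ig_I(z_x),\qquad\frac{\lambda f(z_I)}{\theta^{k(I)}\Pi'(z_I)}=\lambda c_I.
$$
For suitable positive masses at the points $z_x$ and $z_I$, the left sides define an isometry of $L^p(\mu)$ onto $Y$. It carries $\PP_m$ onto a subspace $X_\theta$ with a basis that converges to a basis of $X$. If there were projections onto $X_\theta$ of norm at most $K$ for arbitrarily small $\theta$, a limit point would be such a projection onto $X$. So any small $\theta$ will do.
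\end{proof}

Fix $n\in\mathbb N$, and take $m$ and $\mu$ from Lemma~\ref{le:finite} with $K=n$. Write $\|\cdot\|$ for the norm of $L^p(\mu)$. By compactness there is $\e>0$ such that no operator $Q$ on $L^p(\mu)$ satisfies
\begin{equation}\label{eq:noQ}
\|Q\|\le n,\qquad\|Qg-g\|\le n\e\|g\|,\qquad\operatorname{dist}(Qy,\PP_m)\le n\e\|y\|
\end{equation}
for all $g\in\PP_m$ and $y\in L^p(\mu)$.

We transfer this configuration to a small neighbourhood of the origin. Let $z_j$ be the atoms of $\mu$. For small $t>0$ let $\xi_j\ge0$ be smooth functions with $\int\xi_j=1$, supported in the disjoint discs $|z-tz_j|<t^2$, and put
$$
W=t^{-p(m-1/2)}\sum_j\mu(\{z_j\})\xi_j\in C_c^\infty(D(0,1/2)).
$$
For $y\in L^p(\mu)$, let $Jy$ equal $t^{m-1/2}y(z_j)$ on the support of $\xi_j$, and $0$ elsewhere. For $f\in L^p_W$ and $g\in\PP_m$ let
$$
(Rf)(z_j)=t^{1/2-m}\int f\xi_j,\qquad(Lg)(z)=t^{m-1/2}g(z/t).
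$$
Then $RJ=I$, $\|Jy\|_{L^p_W}=\|y\|$ and $\|Rf\|\le\|f\|_{L^p_W}$. If $t$ is small enough, then for all $y\in L^p(\mu)$, $g\in\PP_m$ and $f\in A^p_{1+W}$,
\begin{gather}
\|Jy\|_{L^p_{1+W}}\le2\|y\|,\qquad\sup_\D|Lg|+\|Lg-Jg\|_{L^p_{1+W}}\le\e\|g\|,\label{eq:JL}\\
\operatorname{dist}(Rf,\PP_m)\le\e\|f\|_{L^p_{1+W}}.\label{eq:R}
\end{gather}
To see \eqref{eq:JL}, note that $|Jy|\le Ct^{1/2}\|y\|$ and $|Lg|\le Ct^{1/2}\|g\|$ on $\D$, and that $\|Lg-Jg\|_{L^p_W}\le Ct\|g\|$, with $C$ independent of $t$. To see \eqref{eq:R}, let $\|f\|_{L^p_{1+W}}=1$, and write the Taylor polynomial of $f$ of degree $m-1$ as $Lg$. Then $f-Lg=O(t^m)$ on the support of $W$, so $\|f-Lg\|_{L^p_W}=O(t^{1/2})$. Hence
$$
\|Rf-g\|\le\|f-Jg\|_{L^p_W}\le Ct^{1/2}(1+\|g\|).
$$
Since $\|Rf\|\le1$, this bounds $\|g\|$ for small $t$, and \eqref{eq:R} follows. Fix such a $t$ and call the resulting function $W_n$.

Choose $a_n\to1$ inductively, so rapidly that the following conditions hold:
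\begin{itemize}
\item[(a)] the discs $D(a_n,1/2)$ are disjoint, and on $D(a_n,1/2)$ the function $\gamma(|z|)$ exceeds the maxima of $1+W_n$ and of $\delta^2|\Delta\log(1+W_n)|$;
\item[(b)] $\int W_n\circ\vp_{a_n}\le2^{-n}$, and $\int W_k\circ\vp_{a_k}\circ\vp_{a_n}\le2^{-k}$ whenever $k\ne n$.
\end{itemize}
Condition (b) can be met because the last integral tends to zero as the hyperbolic distance between $a_k$ and $a_n$ tends to infinity. Put
$$
\nu=1+\sum_nW_n\circ\vp_{a_n}.
$$
This weight is smooth and integrable. It satisfies the two bounds in the theorem, because $\delta^2\Delta$ is M\"obius invariant.

Suppose that there is a projection of $L^p_\nu$ onto $A^p_\nu$ of norm $K$, and fix $n\ge2K+2$. The isometry $f\mapsto(f\circ\vp_{a_n})(\vp_{a_n}')^{2/p}$ turns it into a projection $P$ of the same norm for the weight
$$
\nu\circ\vp_{a_n}=1+W_n+Z_n,
$$
where $Z_n\ge0$ vanishes on $D(0,1/2)$ and $\int Z_n\le1$ by (b). In the $L^p$-space of this weight, \eqref{eq:JL} shows that $Jy$ has norm at most $2\|y\|$, and that $Lg-Jg$ has norm at most $\e\|g\|$. Let $Q=RPJ$. Then $\|Q\|\le2K$, and $\operatorname{dist}(Qy,\PP_m)\le2K\e\|y\|$ by \eqref{eq:R}. Finally, $PLg=Lg$ for $g\in\PP_m$, so
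$$
\|Qg-g\|=\|R(P-I)(Jg-Lg)\|\le(K+1)\e\|g\|.
$$
Thus $Q$ satisfies \eqref{eq:noQ}, which is a contradiction.\qed

\end{document}
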